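\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\exc}{\mathrm{exc}}

\title{Minimum Weight $(1+\eps)$-Spanners:\\ Few Steiner Points, General Norms, and the Greedy Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
T\'oth proved that any $n$ points in $[0,1]^d$ have a Euclidean $(1+\eps)$-spanner of weight $O(\eps^{(1-d^2)/d}n^{1-1/d})$, and that this is tight. We determine how the bound improves when up to $k$ Steiner points are allowed. For all $n$, $k$ and $\eps$, and in every $L_p$-norm with $1<p<\infty$, the worst-case minimum weight is
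\[
\Theta\big(D^{1+1/d}\,n^{1-1/d}\big),\qquad\text{where }\ D=\min\big\{n,\ \eps^{1-d},\ \eps^{(1-d)/2}(1+n/k)\big\}.
\]
For $k=0$, the same formula holds in the unit ball of every $d$-dimensional normed space.

T\'oth also asked whether the greedy spanner attains his bound. We show that it does not: in every dimension $d\geq 2$, it can be heavier by a factor polynomial in $1/\eps$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $S$ be a finite set in a normed space. A \emph{$(1+\eps)$-spanner} for $S$ is a geometric graph in which any two points $a,b\in S$ are joined by a path of weight at most $(1+\eps)\|ab\|$. The weight of an edge is the distance between its endpoints, and the weight of a path or a graph is the sum over its edges. Vertices outside $S$ are called \emph{Steiner points}. The \emph{greedy spanner}~\cite{ADDJS} uses no Steiner points. It is built by scanning the pairs of $S$ in nondecreasing order of distance, and inserting an edge whenever the current graph has no path of the required weight. Throughout, $d\geq 2$ is a constant and $0<\eps\leq 1$.

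\paragraph{Minimum Weight in the Unit Cube.}
A Euclidean minimum spanning tree of $n$ points in $[0,1]^d$ has weight $O(n^{1-1/d})$~\cite{Few}. Le and Solomon~\cite{LS19} showed that the greedy spanner is heavier than this tree by a factor of $O(\eps^{-d}\log\eps^{-1})$. T\'oth~\cite{Toth} improved on the product of these bounds. Using a sparsified Yao-graph, he proved that the worst-case minimum weight of a Euclidean $(1+\eps)$-spanner without Steiner points is
\begin{equation}\label{eq:toth}
\Theta\big(\eps^{(1-d^2)/d}\,n^{1-1/d}\big)
\end{equation}
for $n\geq\eps^{1-d}$. In the plane, this is $\Theta(\eps^{-3/2}\sqrt n)$. He asked what happens with Steiner points, what happens in other norms, and whether the greedy spanner always meets the bound~\eqref{eq:toth}.

\paragraph{Contributions.}
Our first result is a tight trade-off between the weight and the number of Steiner points. It contains~\eqref{eq:toth} as the case $p=2$, $k=0$, where we read $n/0$ as $\infty$.

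\begin{theorem}\label{thm:tradeoff}
Fix $p\in(1,\infty)$. For integers $n\geq2$ and $k\geq0$, let
\[
D=\min\big\{n,\ \eps^{1-d},\ \eps^{(1-d)/2}(1+n/k)\big\}.
\]
In the $L_p$-norm, every set of $n$ points in $[0,1]^d$ has a $(1+\eps)$-spanner with at most $k$ Steiner points and weight $O(D^{1+1/d}n^{1-1/d})$. For all $n$, $k$ and $\eps$, some set requires weight $\Omega(D^{1+1/d}n^{1-1/d})$. The constants depend only on $d$ and $p$.
\end{theorem}

For $n\geq\eps^{1-d}$, Steiner points thus start to help at $k=\eps^{(d-1)/2}n$. At $k=n$, the factor $\eps^{(1-d^2)/d}$ has dropped to its square root, and further Steiner points gain at most a constant factor. In the plane, the weight between these two thresholds is $\Theta(\eps^{-3/4}n^2/k^{3/2})$.

Without Steiner points, the norm plays no role.

\begin{theorem}\label{thm:norms}
In every $d$-dimensional normed space, the worst-case minimum weight of a $(1+\eps)$-spanner without Steiner points, for $n\geq 2$ points in the unit ball, is $\Theta(\min\{n,\eps^{1-d}\}^{1+1/d}\,n^{1-1/d})$. The constants depend only on $d$.
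\end{theorem}

Our last result, whose proof is the most involved, answers the question on the greedy spanner in the negative.

\begin{theorem}\label{thm:greedy}
For every $d\geq2$, every sufficiently small $\eps>0$, and every $n\geq\eps^{-d}$, there are $n$ points in $[0,1]^d$ whose Euclidean greedy $(1+\eps)$-spanner has weight
\[
\Omega\big(\eps^{-1/(30d^2)}\cdot\eps^{(1-d^2)/d}\,n^{1-1/d}\big),
\]
no matter how ties are broken.
\end{theorem}

We have not optimized the exponent $1/(30d^2)$, and we do not determine the exact worst-case weight of the greedy spanner.

\paragraph{Further Related Previous Work.}
Le and Solomon~\cite{LS19} discovered that Steiner points at spacing $\sqrt\eps$ give a nearly quadratic saving in the dependence of the number of edges on $\eps$. The weight of Steiner spanners relative to a minimum spanning tree is studied in~\cite{BT,LS20}. Aldous and Lando~\cite{AL} considered $n$ points in a square with unlimited Steiner points. In our scaling, and for large $n$, they placed the worst case between $\Omega(\eps^{-3/8}\sqrt n)$ and $O(\eps^{-5/4}\sqrt n)$, and proved $O(\eps^{-3/4}\sqrt n)$ for random points.

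Several of our tools come from earlier work. Lower bounds from grids on two parallel hyperplanes appear in~\cite{BT,LS19}, and the cube is tiled with such grids in~\cite{Toth}. The idea of counting the edges that are nearly parallel to a pair of points is due to Bhore and T\'oth~\cite{BT}. Our Steiner points resemble Arora's portals~\cite{Arora}, and we approach them in geometrically growing steps, as in shallow-light trees~\cite{Solomon}. Paths with restricted edge directions, obtained through linear transformations, are used in~\cite{BKMTWW}.

Filtser and Solomon~\cite{FS} showed that the greedy spanner matches the worst-case optimum in every graph family closed under edge deletion. Theorem~\ref{thm:greedy} shows that the analogous statement fails for the weight of spanners in the unit cube. Le, Solomon, Than, T\'oth, and Zhang~\cite{LSTTZ} showed that the greedy spanner can be much heavier than an optimal spanner for the same points. In Theorem~\ref{thm:greedy}, it is much heavier than an optimal spanner for \emph{any} $n$ points in the cube.

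\paragraph{Organization.}
The lower bounds of Theorems~\ref{thm:tradeoff} and~\ref{thm:norms} are in Section~\ref{sec:lower}, and the upper bounds in Section~\ref{sec:alg}. Section~\ref{sec:greedy} proves Theorem~\ref{thm:greedy}, and Section~\ref{sec:con} lists open problems.

\paragraph{Notation.}
Put $m=\eps^{(1-d)/2}$. We write $\|\cdot\|$ for the norm under consideration and $|\cdot|$ for the Euclidean norm. An $ab$-path or walk is \emph{short} if its weight is at most $(1+\eps)\|ab\|$. Points are written as $(x,y)\in\R\times\R^{d-1}$. If $x(a)<x(b)$, then $ab$ has \emph{span} $x(b)-x(a)$ and \emph{slope} $(y(b)-y(a))/(x(b)-x(a))\in\R^{d-1}$.

\section{Lower Bounds in the Unit Cube}\label{sec:lower}

All our lower bounds use the following \emph{tiling}. Let $S_0$ be a set of at most $n$ points, of diameter $O(1)$. Place $\lfloor n/|S_0|\rfloor$ translates of $S_0$ in the cube, scaled by $\Theta((|S_0|/n)^{1/d})$, and add points to reach a total of $n$. We can do this so that the distance from each copy to all other points is a large constant multiple of its diameter. Short paths for different copies are then disjoint. If an average copy forces weight $W$ before scaling, then the total weight is
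\begin{equation}\label{eq:tiling}
\Omega\big(W\cdot(n/|S_0|)^{1-1/d}\big).
\end{equation}

\subsection{Lower Bounds with Steiner Points}

\begin{lemma}\label{lem:aligned}
Fix $p\in(1,\infty)$, and let $ab$ have span $1$ and slope $s\in[\frac12,1]^{d-1}$. Consider a short $ab$-path in the $L_p$-norm, and let $\theta_e$ be the angle between a directed edge $e$ of the path and $b-a$. Then
\begin{equation}\label{eq:angles}
\sum_e|e|\,\theta_e^2=O(\eps).
\end{equation}
Consequently, the path stays within distance $O(\sqrt\eps)$ of the line $ab$, and its edges with $\theta_e=O(\sqrt\eps)$ have total weight $\Omega(1)$.
\end{lemma}
\begin{proof}
Let $h$ be the differential of the norm at $(1,s)$. By strict convexity, $\|z\|-h(z)$ is positive except on the ray through $(1,s)$. The unit sphere has positive curvature in this direction, since no coordinate of $(1,s)$ vanishes. By homogeneity and compactness, $\|e\|-h(e)=\Omega(|e|\theta_e^2)$, uniformly in $s$. Summing over the path gives~\eqref{eq:angles}, as $\sum_e h(e)=\|ab\|$. The two consequences follow from the inequalities of Cauchy--Schwarz and Markov.
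\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:tradeoff}]
Let $c>0$ be a small constant and $N=\lceil cD\rceil\leq n/2$. Choose a set $Y\subset[0,\frac14]^{d-1}$ of $N$ points with pairwise distances $\Omega(N^{-1/(d-1)})$. Let
\[
A=\{0\}\times Y,\qquad B=\{1\}\times\big(Y+(\tfrac34,\ldots,\tfrac34)\big),
\]
and tile with $S_0=A\cup B$. In a spanner with at most $k$ Steiner points, fix a short path for each pair in $A\times B$ in each copy. There are at least $nN/4$ such paths. By~\eqref{eq:tiling}, it suffices to show that an average copy forces weight $\Omega(N^2)$. This is trivial for $N=1$, so assume $N\leq 2cD$.

\smallskip\noindent\textbf{Case 1: $D\leq m/\sqrt c$.}
Then $N\leq2\sqrt c\,m$, so the distances in $Y$ exceed a large multiple of $\sqrt\eps$. By Lemma~\ref{lem:aligned}, the path for $ab$ has weight $\Omega(1)$ on edges that are within distance and angle $O(\sqrt\eps)$ of the line $ab$. Such an edge determines $a$ and $b$ up to $O(\sqrt\eps)$, hence uniquely. Each copy thus forces weight $\Omega(N^2)$.

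\smallskip\noindent\textbf{Case 2: $D>m/\sqrt c$.}
Since $D\leq m(1+n/k)$, we have $k\leq 2mn/D$. Consider a Steiner point $z$ on one of the paths. It is at distance at least $\frac12$ from one of the two hyperplanes of its copy, say from that of $A$. For each $a\in A$, the points $b$ whose $ab$-path contains $z$ lie in a ball of radius $O(\sqrt\eps)$, by Lemma~\ref{lem:aligned}. There are $O(1+N/m)$ of them. Hence the number of paths that contain a Steiner point is
\[
O\big(kN(1+N/m)\big)=O\big(nN(m/D+c)\big)=O(\sqrt c\,nN).
\]
For small $c$, at least half of the paths have no Steiner point. As $N\leq 2cm^2$, the distances in $Y$ exceed a large multiple of $\eps$. So~\eqref{eq:angles} rules out edges within $A$, edges within $B$, and edges directed from $B$ to $A$. Each of these paths is therefore the single edge $ab$.
\end{proof}

\subsection{Lower Bounds for General Norms}

By John's theorem~\cite{John}, every norm on $\R^d$ satisfies, after a linear transformation,
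\begin{equation}\label{eq:john}
|z|/\sqrt d\leq\|z\|\leq|z|\quad\text{for all $z$},\qquad\text{and}\qquad\|(1,0)\|=1.
\end{equation}
In Theorem~\ref{thm:norms}, we may therefore replace the unit ball by the unit cube.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:norms}]
The function $F(s)=\|(1,s)\|$ is convex, with $F(0)=1$ and $F(s)\leq1+|s|^2/2$. Hence $|F(s)-1|\leq|s|^2/2$, and $F$ is $4\rho$-Lipschitz on the ball $|s|\leq\rho$. Let $\rho=1/(8\sqrt d)$ and $N=\lceil c\min\{n,m^2\}\rceil$ for a small constant $c>0$. Choose a set $Y\subset\R^{d-1}$ of $N$ points, of diameter at most $\rho$, with pairwise distances greater than $4\sqrt d\,\eps$. Let $S_0=\{0,1\}\times Y$.

Suppose that a path from $a\in\{0\}\times Y$ to $b\in\{1\}\times Y$ first crosses between the hyperplanes along an edge $a'b'\neq ab$. Its weight is at least
\[
\|aa'\|+\|a'b'\|+\|b'b\|\geq\|ab\|+\frac{|aa'|+|b'b|}{2\sqrt d}>\|ab\|+2\eps,
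\]
so it is not short. All $N^2$ edges $ab$ are forced, and~\eqref{eq:tiling} gives the bound.
\end{proof}

\section{Spanner Algorithms}\label{sec:alg}

Every segment has slope in $[-1,1]^{d-1}$ if a suitable coordinate plays the role of $x$. We describe our constructions for one choice of $x$, and take the union over all $d$ choices. A \emph{level} is a number $\ell\in\{1,\frac12,\frac14,\ldots\}$.

\subsection{Spanners without Steiner Points}

\begin{lemma}\label{lem:tubes}
Suppose that $|z|/\sqrt d\leq\|z\|\leq\sqrt d\,|z|$ for all $z$. Every set $S$ of $n$ points in $[0,1]^d$ has a $(1+\eps)$-spanner without Steiner points of weight $O(m^{2+2/d}n^{1-1/d})$.
\end{lemma}
\begin{proof}
Let $\mu=c\eps$ for a small constant $c>0$. For each level $\ell$, each $\sigma\in\mu\Z^{d-1}\cap[-1,1]^{d-1}$, each $i\in\Z$, and each $v\in\mu\ell\Z^{d-1}$, consider the \emph{tube}
\[
\{(x,y):\ |x-i\ell|\leq4\ell,\ \ |y-\sigma x-v|_\infty\leq5\mu\ell\}.
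\]
Among the points of $S$ in the tube, join a rightmost point $a^*$ with $x\leq i\ell$ to a leftmost point $b^*$ with $x\geq(i+1)\ell$, if both exist.

There are $O(m^2)$ slopes $\sigma$. For given $\ell$ and $\sigma$, the number of nonempty tubes is $O(\min\{n,m^2\ell^{-d}\})$, and each contributes weight $O(\ell)$. The contributions of the levels decay geometrically on both sides of $\ell=(m^2/n)^{1/d}$, which gives the weight bound.

We find a short $ab$-path by induction on $\|ab\|$. Let $ab$ have slope in $[-1,1]^{d-1}$ and span in $[2\ell,4\ell)$. Some tube of level $\ell$ with $i=\lceil x(a)/\ell\rceil$ contains both points, and its edge satisfies $x(a)\leq x(a^*)<x(b^*)\leq x(b)$. These four points are within $O(\mu\ell)$ of the axis of the tube, and $\|a^*b^*\|=\Omega(\ell)$. For small $c$, we obtain
\[
\|aa^*\|+\|b^*b\|\leq\|ab\|-(1-\eps/2)\|a^*b^*\|.
\]
By induction, there are short paths for $aa^*$ and $b^*b$. Together with the edge $a^*b^*$, they form a short $ab$-walk, because $(1+\eps)(1-\eps/2)\geq1$.
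\end{proof}

The complete graph has weight $O(n^2)$, so this completes the proof of Theorem~\ref{thm:norms}.

\begin{remark}
In the Euclidean case, the weight~\eqref{eq:toth} can be achieved in near-linear time. Use only the levels $\ell\geq1/n$, which takes $O(\eps^{1-d}n\log^2n)$ time by sorting. The remaining pairs are at distance $O(1/n)$. They are served by the edges of length $O(1/n)$ in a $\Theta$-graph of stretch $1+\eps$. This graph has $O(\eps^{1-d}n)$ edges and can be computed in $O(\eps^{1-d}n\log^{d-1}n)$ time~\cite{NS}.
\end{remark}

\subsection{Spanners with Few Steiner Points}

We place Steiner points only near grid cells that contain many input points. The threshold for ``many'' rises slowly as the cells shrink, so that both the weight and the number of Steiner points are geometric sums.

\begin{lemma}\label{lem:portals}
Let $\delta_1,\ldots,\delta_{d-1}\in(0,1]$, $M=\prod_i\delta_i^{-1}$, and $\Delta\geq M$. Let $S$ be a set of $n$ points in a union of $V$ axis-parallel unit cubes in the slab $0\leq x\leq1$. There is a graph on $S$ and $O(nM/\Delta)$ Steiner points with the following properties.
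\begin{enumerate}
\item[\rm(i)] Its edges have slopes in $[-2,2]^{d-1}$ and total span $O(V^{1/d}\Delta^{1+1/d}n^{1-1/d})$.
\item[\rm(ii)] Any $a,b\in S$ with slope $s\in[-1,1]^{d-1}$ are joined by an $x$-monotone path in which the slope $s'$ of every edge satisfies $|s'_i-s_i|\leq\delta_i$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Construction.}
Let $L=(V\Delta/n)^{1/d}$ and $\Delta_\ell=\Delta\max\{1,\sqrt{L/\ell}\}$. A (half-open) cell of the grid $\ell\Z^d$ is \emph{heavy} if it contains at least $\Delta_\ell$ points of $S$, and \emph{light} otherwise. The parent of a heavy cell is heavy. The \emph{portals} of level $\ell$ are the points of the lattice
\[
\tfrac{\ell}{32}\,(\Z\times\delta_1\Z\times\cdots\times\delta_{d-1}\Z)
\]
within $L_\infty$-distance $\ell$ of a heavy cell of level $\ell$. Let $X_\ell$ consist of the portals of levels $\ell$ and $2\ell$, and the points of $S$ in light cells of level $\ell$. For each $\ell$, join all pairs in $X_\ell$ with span in $(0,2\ell]$ and slope in $[-2,2]^{d-1}$.

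\smallskip\noindent\textbf{Weight analysis.}
Each heavy cell creates $O(M)$ portals. For $\ell<L$, there are at most $n/\Delta_\ell=(n/\Delta)\sqrt{\ell/L}$ heavy cells. For $\ell\geq L$, there are $O(V\ell^{-d})=O((n/\Delta)(L/\ell)^d)$. The total number of portals is thus $O(nM/\Delta)$.

Every cell of level $\ell$ contains $O(\Delta_\ell)$ points of $X_\ell$, so level $\ell$ contributes span $O(\ell\Delta_\ell|X_\ell|)$. We always have $|X_\ell|=O(n)$, and for $\ell\geq L$ we have $|X_\ell|=O(\Delta V\ell^{-d})=O(n(L/\ell)^d)$. The total span is $O(n\Delta L)$, which proves~(i).

\smallskip\noindent\textbf{Path analysis.}
Let $ab$ have span in $[\ell_0,2\ell_0)$ for a level $\ell_0$. For each level $\ell\leq\ell_0$ at which the cell of $a$ is heavy, choose a portal $a_\ell$ of level $\ell$ such that $x(a_\ell)-x(a)\in[\ell/4,5\ell/16]$ and $a_\ell$ deviates from the line $ab$ by at most $\delta_i\ell/64$ in each coordinate $y_i$. These levels form a finite, possibly empty, sequence $\ell_a,2\ell_a,\ldots,\ell_0$. Define portals $b_\ell$ symmetrically, and consider the path
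\[
a,\ a_{\ell_a},\ a_{2\ell_a},\ \ldots,\ a_{\ell_0},\ b_{\ell_0},\ \ldots,\ b_{\ell_b},\ b.
\]
We have $a,a_{\ell_a}\in X_{\ell_a/2}$ and $a_\ell,a_{2\ell}\in X_\ell$, and likewise for $b$. Both ends of the middle step are in $X_{\ell_0}$, even if a sequence is empty. In each case, a step within $X_\ell$ has span in $[\ell/8,2\ell]$, and its ends deviate from the line $ab$ by at most $\delta_i\ell/32$ in $y_i$. Its slope is therefore as in~(ii), and it is an edge.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:tradeoff}]
The complete graph handles $D=n$, and Lemma~\ref{lem:tubes} handles $D=m^2$. For the remaining case, we show that for every $\Delta\geq m$ there is a $(1+O(\eps))$-spanner with $O(nm/\Delta)$ Steiner points and weight $O(\Delta^{1+1/d}n^{1-1/d})$. After dividing $\eps$ by a constant, we take for $\Delta$ a large constant multiple of $m(1+n/k)$, and obtain at most $k$ Steiner points.

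Let $\mathcal W$ be the set of levels $\ell$ with $\ell^p\geq\eps$. For each $w\in\mathcal W^{d-1}$, apply Lemma~\ref{lem:portals} in the coordinates $(x,y_1/w_1,\ldots,y_{d-1}/w_{d-1})$, with parameters
\[
V_w=\prod_iw_i^{-1},\qquad\delta_i=\sqrt{\eps/w_i^p},\qquad M_w=mV_w^{-p/2},\qquad\Delta_w=\Delta V_w^{-2/5}\geq M_w.
\]
The resulting graph has $O(V_w^{-1/10}nm/\Delta)$ Steiner points. In the original coordinates, its weight is $O(V_w^{-1/10}\Delta^{1+1/d}n^{1-1/d})$, because $\frac1d-\frac25(1+\frac1d)\leq-\frac1{10}$. Since $\sum_wV_w^{-1/10}=O(1)$, the union of these graphs satisfies both bounds.

Let $ab$ have slope $s\in[-1,1]^{d-1}$. Let $w_i$ be the smallest element of $\mathcal W$ with $|s_i|\leq w_i$, and take the path of Lemma~\ref{lem:portals}(ii) for this $w$. Let $s'$ be the slope of a random edge of the path, chosen with probability proportional to its span. Then $\mathbb E s'=s$ and $|s'_i-s_i|\leq w_i\delta_i$. We claim that $\mathbb E|s'_i|^p\leq|s_i|^p+O(\eps)$.

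If $w_i=\min\mathcal W$, then $|s'_i|^p\leq(2w_i)^p=O(\eps)$. Otherwise, $\frac12\leq|s_i|/w_i\leq1$. For $\frac12\leq|t|\leq1$ and $|h|\leq1$, we have $|t+h|^p\leq|t|^p+p\,t|t|^{p-2}h+O(h^2)$. The linear term has mean zero, so the error is $O(w_i^p\delta_i^2)=O(\eps)$, as claimed. By Jensen's inequality, the weight of the path divided by the span of $ab$ is
\[
\mathbb E\Big(1+\sum_i|s'_i|^p\Big)^{1/p}\leq\Big(1+\sum_i|s_i|^p+O(\eps)\Big)^{1/p}\leq(1+O(\eps))\,\|(1,s)\|.\qedhere
\]
\end{proof}

\section{Lower Bounds for the Greedy Spanner}\label{sec:greedy}

From now on, the norm is Euclidean. Lemma~\ref{lem:tubes} uses one long edge per tube of width $\eps$. We make the greedy algorithm spend $\Omega(K)$ edges in a constant fraction of these tubes, where $K$ is a small power of $1/\eps$.

The edges run between two blocks of points, each $K$ points deep. Auxiliary points between the blocks offer a route that is short when the depths of the two endpoints add up to less than a threshold $J\approx\frac32K$, and too long otherwise. The algorithm therefore skips the shallow pairs, whose edges would have served the deeper ones. It then needs separate edges for $\Omega(K)$ ways of splitting $J$ into two depths. For this to work, the stretch of the auxiliary route must be extremely close to $1+\eps$ for a constant fraction of all lines. We achieve this with small gadgets, called switches, which the algorithm itself opens or closes depending on the position of the line.

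\subsection{Preliminaries: Detours and Costs}

Let $G$ be a greedy $(1+\eps)$-spanner. A \emph{detour} for $ab$ is a short $ab$-walk in $G$ that avoids the edge $ab$. The following is standard.

\begin{observation}\label{obs:greedy}
If $ab$ is not an edge of $G$, then it has a detour whose edges have length at most $|ab|$. If $ab$ has a detour, then it is not an edge.
\end{observation}
\begin{proof}
The first claim restates the algorithm. An edge $ab$ with a detour lies on a cycle of weight at most $(2+\eps)|ab|$. The edge $e$ of this cycle that was inserted last has $|e|\geq|ab|$. The rest of the cycle then has weight at most $(1+\eps)|e|$, so $e$ would have been rejected.
\end{proof}

For a slope $s$, let $f(s)=\sqrt{1+|s|^2}$ and $\kappa_s(z)=|z|-\langle z,(1,s)\rangle/f(s)$. The \emph{cost} of a step from $z$ to $z'$ with respect to $s$ is $\kappa_s(z'-z)/\eps$. Costs are nonnegative and satisfy the triangle inequality. The \emph{excess} of a polygonal $ab$-path $\pi$ of weight $w$ is $\exc(\pi)=(w-|ab|)/\eps$. If $x(a)<x(b)$, this equals the total cost of its steps with respect to the slope of $ab$. The path is short if and only if $\exc(\pi)\leq|ab|$.

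Let $Q_s$ be the Hessian form of $f$ at $s$; note that $Q_0(o)=|o|^2$. For $|s|\leq\frac12$ and $\ell>0$, we have
\begin{align}
\kappa_s(z)&\geq|z|/2-x(z)/f(s),\label{eq:linear}\\
\kappa_s(\ell,\ \ell s+\sqrt\eps\,o)/\eps&=Q_s(o)/(2\ell)+O(\sqrt\eps\,|o|^3/\ell^2).\label{eq:taylor}
\end{align}
The second estimate is Taylor's formula for $f$. We call $o\in\R^{d-1}$ the \emph{offset} of the step. The left side of~\eqref{eq:taylor} is convex in $o$ and minimal at $o=0$, so it is nondecreasing along rays from the origin. Finally, let $e_1,\ldots,e_{d-1}$ be the standard basis of $\R^{d-1}$, and put
\[
\chi(s)=\min\{Q_s(o):o_1=1\},\qquad g(s)=\kappa_s(4,3e_1).
\]
The functions $f$, $g$, and $\chi$ are smooth, and all three equal $1$ at $s=0$.

\subsection{The Point Set}

Let $c>0$ be a small constant depending on $d$, and let $\eps$ be small in terms of $c$. Constants in $O(\cdot)$ do not depend on $c$. Put
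\[
K=\lfloor\eps^{-1/(30d)}\rfloor,\qquad\eta=K^{-5},\qquad R=2K\eta.
\]
Then $\sqrt\eps\leq\eta^{3d}$ and $R^2\ll\eta\ll R\ll K^{-7/2}\ll c$. The set $S_0$ has five \emph{layers}. From left to right, they are a block $B$, a screen $A$, the switches $H$, a screen $A'$, and a block $B'$.

\paragraph{Blocks and Screens.}
A \emph{dipole} with \emph{label} $\lambda$ consists of two points, a \emph{head} $h$ and a \emph{tail}. The tail is $h-\eps\eta\lambda(4,3e_1)$ in $B\cup A$, and $h+\eps\eta\lambda(4,3e_1)$ in $A'\cup B'$. Crossing a dipole from left to right costs $\eta\lambda g(s)$.

Let $Y=\eps\Z^{d-1}\cap[-c/2,c/2]^{d-1}$. For all $y\in Y$ and $j\in\{1,\ldots,K\}$, the blocks $B$ and $B'$ contain dipoles with label $j$ and heads $(-1-R-j\eps,y)$ and $(1+R+j\eps,y)$, respectively. For a point $b$ in a block, let $j(b)$ be the label of its dipole if $b$ is a tail, and $j(b)=0$ if $b$ is a head.

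For all $y\in\sqrt\eps\,(8R\Z\times\eta\Z^{d-2})\cap[-c,c]^{d-1}$, the screens $A$ and $A'$ contain dipoles with heads $(-1,y)$ and $(1,y)$, respectively. Their label is the number $\lambda\in[1,11)$ with $\lambda\equiv y_1/\sqrt\eps\pmod{10}$.

\paragraph{Switches.}
A \emph{type} is a triple $(\sigma,\alpha,\alpha')$ with $\sigma\in\eta^2\Z^{d-1}\cap[-c,c]^{d-1}$ and $\alpha,\alpha'\in\eta\Z\cap[1,1+5c]$. There are $O(\eta^{-2d})$ types. A \emph{switch} of this type consists of a \emph{center} $u$ and, for each $e\in\{\pm e_1,\ldots,\pm e_{d-1}\}$, four more points:
\[
\begin{array}{ll}
\text{\emph{left sensor} }\ u-\eps(2,2e),\qquad&\text{\emph{left guard} }\ u-\eps(2,2e)-\eps\gamma_e(4,3e),\\[2pt]
\text{\emph{right sensor} }\ u+\eps(2,e),&\text{\emph{right guard} }\ u+\eps(2,e)+\eps\gamma'_e(4,3e).
\end{array}
\]
The scalar $\gamma_e$ is chosen so that the function
\[
T_e(s)=\big(f(s)-\gamma_e\kappa_s(4,3e)\big)/g(s)
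\]
satisfies $T_e(\sigma)=\eta\alpha$. The scalar $\gamma'_e$ is defined in the same way from $\alpha'$. Both are $1+O(c)$. For $|s|=O(c)$, we have $\nabla T_e(s)=3e+O(c)$, and so
\begin{equation}\label{eq:T}
\eta\alpha-4|s-\sigma|_\infty\leq\min_eT_e(s)\leq\eta\alpha-2|s-\sigma|_\infty.
\end{equation}

Define $r(s)>0$ by
\begin{equation}\label{eq:r}
\chi(s)\,r(s)^2=2f(s)-10R,
\end{equation}
so that $r(s)=\sqrt2+O(c)$ for $|s|=O(c)$. For each type, choose a number $\tau$ within $\eta$ of $(\alpha+\alpha')/2+r(\sigma)$, such that the numbers of distinct types differ by at least $100\sqrt\eps$. This is possible since $\eta^{-2d}\sqrt\eps\leq\eta^2$. The layer $H$ contains a switch of this type with center $(0,y)$ for every
\[
y\in\sqrt\eps\,\big((\tau+5\Z)\times\eta\Z^{d-2}\big)\cap[-c,c]^{d-1}.
\]

The screens have $O((\eta\sqrt\eps)^{1-d})$ points, and $H$ has $O(\eta^{2-3d}\eps^{(1-d)/2})$ points. Both numbers are $O(\eps^{1-d})$, so
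\begin{equation}\label{eq:size}
|S_0|=O(K\eps^{1-d}).
\end{equation}

Let $G$ be the greedy spanner of $S_0$. We orient paths from left to right.

\begin{observation}\label{obs:layers}
Consider two points in different layers, with slope $O(c)$. A short path between them visits the layers in left-to-right order. It meets at most one switch and at most one dipole of each screen. Its vertices in a block are within distance $O(K\eps)$ of each other.
\end{observation}
\begin{proof}
The excess is at most $3$. By~\eqref{eq:linear}, if $z$ precedes $z'$ on the path, then $|zz'|\leq6\eps+2\max\{0,x(z')-x(z)\}$. The $x$-extent of $H$ is less than $13\eps$, while distinct switches are at least $80\eps$ apart. The other claims follow in the same way.
\end{proof}

\subsection{Analysis of the Switches}

With respect to any slope $|s|=O(c)$, the steps between distinct points of a switch have the following properties.
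\begin{enumerate}
\item[(S1)] A step into a left guard costs more than $1.2$. So does a step into a left sensor, unless it starts at the guard of that sensor. So does a step into the center, unless it starts at a left sensor.
\item[(S2)] A step from a left sensor to the center costs less than $0.95$. Each right sensor and each right guard can be reached from some left guard by a step of cost less than $0.95$.
\item[(S3)] Every step costs more than $0.04$.
\end{enumerate}
The same holds for the reflection of the switch in its center, with left and right exchanged.

By continuity, it suffices to check this for $s=0$ and $\gamma_e=\gamma'_e=1$. In units of $\eps$, the points are then $(-6,5e)$, $(-2,2e)$, $(0,0)$, $(2,e)$, and $(6,4e)$. A step $(x,y)$ costs $\sqrt{x^2+|y|^2}-x$. Steps with $x\leq0$ cost at least $\sqrt2$. The other relevant values, rounded, are
\[
\begin{array}{c|ccc|ccccc}
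(x,|y|)&(4,\sqrt{17})&(6,5)&(6,4)&(2,2)&(2,1)&(8,4)&(8,2)&(12,1)\\\hline
\text{cost}&1.745&1.810&1.211&0.828&0.236&0.944&0.246&0.0416
\end{array}
\]
A step from a guard to another guard's sensor on the same side has $x=4$ and $|y|\geq\sqrt{17}$. So the first three columns give (S1), and the last five give (S2). Every step has $x\leq12$ and $|y|\geq1$, which gives (S3).

We state the next lemma for the left side. By reflection, it also holds for $A'$, $B'$, and $\alpha'$.

\begin{lemma}\label{lem:switch}
Consider a switch of type $(\sigma,\alpha,\alpha')$ with center $u$, and a dipole of $A$ with label $\lambda$. Let $s$ be the slope from its head to $u$.
\begin{enumerate}
\item[\rm(i)] If $G$ has an edge from the dipole to $u$, then $\lambda\leq\alpha+\eta$ and $|s-\sigma|_\infty\leq\eta$.
\item[\rm(ii)] If $\lambda\leq\alpha-5\eta$ and $|s-\sigma|_\infty\leq\eta^2$, then $G$ has such an edge.
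\item[\rm(iii)] No edge joins $A$ to a right sensor or a right guard. Every edge from $B$ to $H$ ends at a left sensor.
\end{enumerate}
\end{lemma}
\begin{proof}
By Observation~\ref{obs:layers}, a short path from the dipole to the switch stays within these two sets, and enters the switch along a single edge. The threshold for its excess is $f(s)+O(\eps)$. We may compute costs with respect to $s$ and ignore the cost of the entering edge, at an error of $O(\eps)$. Since $G$ is a spanner, each step within the dipole or the switch can be realized by a path in $G$ at an extra cost of $O(\eps)$.

By (S1), a short path to a left guard enters the switch at this guard. The head is closer to the guard than the tail is, so the head is adjacent to the guard by Observation~\ref{obs:greedy}. The tail then has a detour to the guard, and is not adjacent to it. By (S2), both points of the dipole have detours of excess less than $0.96$ to all right sensors and guards. This proves the first claim of~(iii).

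By (S1), a short path to the left sensor with index $e$ enters at this sensor or at its guard. Hence the sensor has no edge to the dipole if and only if both head and tail have short paths to it through its guard. The path from the tail has the larger excess, namely $\eta\lambda g(s)+\gamma_e\kappa_s(4,3e)+O(\eps)$. Up to an additive error of $O(\eps)$, the condition is therefore $\eta\lambda\leq T_e(s)$.

If some left sensor has an edge to the dipole, then by (S2) both points of the dipole have detours of excess less than $0.96$ to $u$. If none has, then by (S1) a short path to $u$ must enter at $u$. So the dipole has an edge to $u$ exactly when it has no edge to a left sensor. Now (i) and (ii) follow from~\eqref{eq:T}.

Finally, let $b\in B$, and let $z\in H$ be a point other than a left sensor. We have seen that every $a\in A$ has a walk to $z$ of excess less than $0.96$. Choose $a$ within distance $O(R\sqrt\eps)$ of the segment $bz$. By~\eqref{eq:taylor}, the polygonal path $(b,a,z)$ has excess $O(R)$. A short $ba$-path also has excess $O(R)$. We obtain a detour for $bz$ of excess at most $0.96+O(R)<1<|bz|$.
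\end{proof}

A point of a screen is \emph{regular} if its label is in $[1,1+4c]$ and $|y|_\infty\leq2c/3$. Between regular points, the best route through a center is short by an almost fixed margin.

\begin{lemma}\label{lem:margin}
Let $a\in A$ and $a'\in A'$ be regular, and let $s$ be the slope of $aa'$.
\begin{enumerate}
\item[\rm(i)] If $u$ is a center and $(a,u,a')$ is a path in $G$, then its excess is at least $2f(s)-10R-O(\eta)$.
\item[\rm(ii)] $G$ contains an $aa'$-walk of excess at most $2f(s)-10R+O(\eta)$, all of whose edges are shorter than $\frac32$. Its weight is at most $(1+\eps)|aa'|-(10R-O(\eta))\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda$ and $\lambda'$ be the labels. For a center $u$ of type $(\sigma,\alpha,\alpha')$, write $y(u)=\frac12(y(a)+y(a'))+\sqrt\eps\,o$. If $|o|>10$, then $\exc(a,u,a')>3$. Otherwise, $\exc(a,u,a')=Q_s(o)+O(\sqrt\eps)$ by~\eqref{eq:taylor}, and $au$ and $ua'$ have slopes $s+O(\sqrt\eps)$. By the definitions of the labels and of $\tau$,
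\[
o_1\equiv r(\sigma)+\frac{(\alpha-\lambda)+(\alpha'-\lambda')}2+O(\eta)\pmod5.
\]
The right side is $\sqrt2+O(c)$, so it has the least absolute value in its residue class.

If $(a,u,a')$ is a path in $G$, then Lemma~\ref{lem:switch}(i), applied on both sides, gives $|o_1|\geq r(s)-O(\eta)$. Since $Q_s(o)\geq\chi(s)o_1^2$, claim~(i) follows from~\eqref{eq:r}.

For (ii), choose a type with $|\sigma-s|_\infty\leq\eta^2/2$ and $\alpha-\lambda,\ \alpha'-\lambda'\in[5\eta,6\eta]$. Choose a center of this type for which $o$ is within $O(\eta)$ of the minimizer of $Q_s$ on the hyperplane $o_1=r(s)$. By Lemma~\ref{lem:switch}(ii), both dipoles have an edge to this center. Steps within the dipoles cost $O(\eta)$, so the excess is as claimed. The weight bound follows from $|aa'|=2f(s)+O(\eps)$.
\end{proof}

\subsection{Edges between the Blocks}

For $y,y'\in Y$, let $\Lambda$ be the line through $(-1-R,y)$ and $(1+R,y')$, and let $s$ be its slope. Let $\sqrt\eps\,\phi$ and $\sqrt\eps\,\phi'$ be its $y_1$-coordinates at $x=-1$ and $x=1$. Let $R\xi$ and $R\xi'$ be the distances from $\phi$ and $\phi'$ to $8R\Z$, so that $\xi,\xi'\in[0,4]$. The line is \emph{good} if
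\begin{enumerate}
\item[(L1)] $\phi,\phi'\in[1+c,1+3c]+10\Z$,
\item[(L2)] $22.4\leq\xi^2+\xi'^2\leq22.6$, and
\item[(L3)] $\mathrm{dist}(is_1,\Z)\geq K^{-5/4}$ for $i=1,\ldots,K$.
\end{enumerate}
The \emph{threshold} of a good line is
\begin{equation}\label{eq:J}
J=\frac{R}{\eta\,g(s)}\Big(10+2f(s)-\frac{\chi(s)}2(\xi^2+\xi'^2)\Big).
\end{equation}
By (L2), we have $1.3K\leq J\leq1.7K$.

\begin{lemma}\label{lem:good}
A constant fraction of the pairs $(y,y')\in Y^2$ define good lines.
\end{lemma}
\begin{proof}
The map $(y_1,y'_1)\mapsto\sqrt\eps\,(\phi,\phi')$ is linear and within $O(R)$ of the identity. So $(\phi,\phi')$ ranges over a lattice of mesh $\Theta(\sqrt\eps)$ in a nearly square region of side about $c/\sqrt\eps$. Condition (L1) holds on a square of side $2c$ in each $10\times10$ period. Condition (L2) holds on a square of side $\Omega(R)$ in each $8R\times8R$ period. As $\sqrt\eps\ll R\ll c$, both hold for an $\Omega(c^2)$ fraction of the pairs.

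Condition (L3) excludes $O(K^2)$ intervals of values $s_1\in[-1,1]$, of total length $O(K^{-1/4})$. For fixed $y$, the value $s_1$ ranges over an arithmetic progression of step about $\eps/2$ in an interval of length about $c/2$. Hence the fraction of pairs that violate (L3) tends to zero with $\eps$.
\end{proof}

\begin{lemma}\label{lem:threshold}
There is an integer $C=O(1)$ with the following property. Let $\Lambda$ be a good line with threshold $J$, and let $b\in B$ and $b'\in B'$ be within distance $K^2\eps$ of $\Lambda$.
\begin{enumerate}
\item[\rm(i)] If $j(b)+j(b')\leq J-C$, then $bb'$ is not an edge of $G$.
\item[\rm(ii)] If $j(b)+j(b')\geq J+C$, then every short $bb'$-path in $G$ contains an edge from $B$ to $B'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The values $s,\phi,\phi',\xi,\xi'$ of the line $bb'$ differ from those of $\Lambda$ by $O(\eta^2)$, which is absorbed by the error terms below. Call a point of a screen \emph{near} if it is within distance $3\sqrt{R\eps}$ of the line $bb'$. By~\eqref{eq:taylor}, all screen points on a short $bb'$-path are near. By (L1), near points are regular.

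\smallskip\noindent\textbf{From a block to a screen.}
We claim that for every near $a\in A$, a shortest $ba$-path in $G$ has excess
\begin{equation}\label{eq:access}
\eta\,g(s)\,j(b)+O(\eta).
\end{equation}
Consider any of the four pairs between the dipoles of $b$ and $a$. Its slope is $\tilde s=s+O(\eta^2)$, and its length is between $R$ and $2R$. Two distinct heads of $B$ differ by $\eps z$, where $z=(i,v)$ is a nonzero integer vector with $|i|\leq K$. By (L3), $\rho=|v-i\tilde s|\geq\frac12K^{-5/4}$. If $z^\perp$ denotes the component of $z$ orthogonal to $(1,\tilde s)$, then
\[
\kappa_{\tilde s}(z)\geq\frac{|z^\perp|^2}{2|z|}=\Omega\Big(\frac{\rho^2}{K+\rho}\Big)=\Omega(K^{-7/2}).
\]
Tails are within $O(R\eps)$ of their heads. Hence a step between different dipoles of $B$ costs more than $2R$, and a short path for our pair stays within the two dipoles.

The closest of the four pairs consists of the head in $B$ and the tail in $A$. By Observation~\ref{obs:greedy}, it is an edge. It gives detours for the other three pairs, of excess at most $\eta Kg(s)+O(\eta)<R$. So it is the only edge between the two dipoles, and~\eqref{eq:access} follows. The same holds on the right side.

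\smallskip\noindent\textbf{Routes through a center.}
Let $a\in A$ and $a'\in A'$ be near. Up to a negligible error, the offsets of the steps $ba$ and $a'b'$ have first coordinates of absolute value at least $R\xi$ and $R\xi'$. By~\eqref{eq:taylor},
\begin{equation}\label{eq:bend}
\exc(b,a,a',b')\geq\tfrac12\chi(s)R(\xi^2+\xi'^2)-O(\eta).
\end{equation}
Equality holds up to $O(\eta)$ for a suitable choice of $a$ and $a'$. Indeed, we can attain these first coordinates, and choose the other coordinates of the offsets within $\eta$ of their optimal values. The middle step then costs $O(R^2)$.

Adding the bounds of~\eqref{eq:access}, \eqref{eq:bend}, and Lemma~\ref{lem:margin} gives the quantity
\[
X=\eta g(s)\big(j(b)+j(b')\big)+\tfrac12\chi(s)R(\xi^2+\xi'^2)+2f(s)-10R.
\]
Thus $G$ has a $bb'$-walk of excess at most $X+O(\eta)$ whose edges are all shorter than $\frac32$. Moreover, every $bb'$-path in $G$ with a subpath $(a,u,a')$, where $a$ and $a'$ are near and $u$ is a center, has excess at least $X-O(\eta)$. Since $|bb'|=2(1+R)f(s)+O(\eta)$, equation~\eqref{eq:J} yields
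\[
X=|bb'|+\eta g(s)\big(j(b)+j(b')-J\big)+O(\eta).
\]
For a large enough $C$, this proves (i). It also shows that, under the assumption of (ii), no short $bb'$-path has such a subpath $(a,u,a')$.

\smallskip\noindent\textbf{Other routes.}
To prove (ii), suppose that a short $bb'$-path has no edge from $B$ to $B'$. We distinguish three cases by its number of vertices in $H$.

\emph{At least two vertices.} They belong to one switch, and a step between them costs more than $0.04$ by (S3). At $x=0$, the line $bb'$ has $y_1/\sqrt\eps\equiv1+O(c)\pmod5$, by (L1). Every point of $H$ has $y_1/\sqrt\eps\equiv1+\sqrt2+O(c)\pmod5$. By~\eqref{eq:taylor}, getting from $b$ to $H$ and from $H$ to $b'$ each costs at least $1-O(c)$. The excess is at least $2.04-O(c)$, which exceeds $|bb'|=2+O(c)$.

\emph{Exactly one vertex.} This vertex has neighbors in both $B\cup A$ and $A'\cup B'$. By Lemma~\ref{lem:switch}(iii) and its reflection, it is a center, and both neighbors are in the screens. We have just excluded this.

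\emph{No vertex.} The path has an edge from $B\cup A$ to $A'\cup B'$ with at least one end in a screen. By symmetry, let it be $va'$, where $a'\in A'$. If $v\in A$, then Lemma~\ref{lem:margin}(ii) gives a detour for $va'$. If $v\in B$, then $|bv|=O(K\eps)$. Choose $a\in A$ so that the offset of $va$, with respect to the slope of $va'$, has first coordinate in $[-4R,4R]$ and other coordinates within $\eta$ of their optimal values. Then $a$ is near, and $\exc(v,a,a')\leq8\chi(s)R+O(\eta)<9R$. A short $va$-path followed by the walk of Lemma~\ref{lem:margin}(ii) has weight at most
\[
(1+\eps)\big(|va'|+9R\eps\big)-(10R-O(\eta))\eps<(1+\eps)|va'|.
\]
Its edges are shorter than $\frac32$, so it is a detour for $va'$. In both subcases, Observation~\ref{obs:greedy} says that $va'$ is not an edge, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Let $(y,y')$ define a good line $\Lambda$ with threshold $J$. Consider the tails $b\in B$ and $b'\in B'$ whose heads lie over $y$ and $y'$ and whose labels satisfy $j(b)+j(b')=\lceil J\rceil+C$. There are at least $K/4$ such pairs, all within $O(K\eps)$ of $\Lambda$. By Lemma~\ref{lem:good}, we obtain $\Omega(K\eps^{2-2d})$ pairs in total.

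By Lemma~\ref{lem:threshold}(ii), a short $bb'$-path contains an edge $vv'$ with $v\in B$ and $v'\in B'$. Charge the pair to this edge. By Observation~\ref{obs:layers}, $v$ and $v'$ are also within $O(K\eps)$ of $\Lambda$. Lemma~\ref{lem:threshold}(i) gives $j(v)+j(v')>J-C>K$. Hence both $v$ and $v'$ are tails, and
\[
\big(x(v)-x(b)\big)+\big(x(b')-x(v')\big)\leq(2C+1)(1+4\eta)\eps.
\]
The steps $bv$ and $v'b'$ have total cost at most $3$, so~\eqref{eq:linear} gives $|bv|+|v'b'|=O(\eps)$. A ball of radius $O(\eps)$ contains $O(1)$ points of a block, so each edge is charged $O(1)$ times. The edges $vv'$ have length at least $2$, and therefore $G$ has weight $\Omega(K\eps^{2-2d})$.

By~\eqref{eq:size}, $|S_0|\leq\eps^{-d}\leq n$, and we can tile with $S_0$. The greedy algorithm processes all pairs within a copy before any pair with exactly one point in that copy. So it builds a greedy spanner on each copy. By~\eqref{eq:tiling}, the total weight is
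\[
\Omega\Big(K\eps^{2-2d}\Big(\frac{n}{K\eps^{1-d}}\Big)^{1-1/d}\Big)=\Omega\big(K^{1/d}\,\eps^{(1-d^2)/d}\,n^{1-1/d}\big),
\]
and $K^{1/d}=\Theta(\eps^{-1/(30d^2)})$.
\end{proof}

\section{Conclusions}\label{sec:con}

For large $n$, the worst-case weight of the greedy spanner in the unit square now lies between $\Omega(\eps^{-3/2-1/120}\sqrt n)$ and the bound $O(\eps^{-2}\log(\eps^{-1})\sqrt n)$ that follows from~\cite{LS19}. Finding the right exponent, in the plane or in higher dimensions, remains open.

Theorem~\ref{thm:tradeoff} does not cover $p\in\{1,\infty\}$, since its lower bound relies on the curvature of the unit sphere. We also do not know whether its upper bound holds in every normed space for every $k$, as it does for $k=0$ by Theorem~\ref{thm:norms}.

\end{document}
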